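# Sharp Schwarzian Bounds for the Valence of Analytic Functions and Harmonic Lifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the Schwarzian derivative of a function in the unit disk is bounded by a large constant $C$. We show that the greatest possible valence in a subdisk $|z|<r$ is asymptotic to $r\sqrt{2C}/\pi$. For Weierstrass–Enneper lifts of harmonic mappings, under the corresponding bound, it is $r\sqrt{2C}+O(\log C)$, and the sharp asymptotic bound is also found for general radial weights. In the full disk the valence of lifts is determined within a factor $4/3$, while for meromorphic functions the constant $1/\pi$ is shown to fail.

## §1. Introduction.

The *Schwarzian derivative* of a locally univalent meromorphic function is
$$
\mathcal Sf=(f''/f')'-\tfrac12(f''/f')^2 .
$$
The points where $f$ takes a given value are the zeros of a nontrivial solution of $u''+\frac12(\mathcal Sf)u=0$. Nehari [8] used this to prove that $f$ is univalent in the unit disk $\mathbb D$ if $|\mathcal Sf|\le\pi^2/2$, or if $|\mathcal Sf(z)|\le 2(1-|z|^2)^{-2}$.

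Chuaqui, Duren, and Osgood [1, 2] carried the theory over to harmonic mappings $f=h+\overline g$ for which $h'=\alpha^2$ and $g'=\beta^2$, where $\alpha$ and $\beta$ are analytic and have no common zero. All harmonic mappings below are of this kind. Such a mapping has a *lift*
$$
\widetilde f=\Bigl(\operatorname{Re}f,\ \operatorname{Im}f,\ 2\operatorname{Im}\int_0^z\alpha\beta\Bigr),
$$
a conformal minimal immersion with conformal factor $e^\sigma=|\alpha|^2+|\beta|^2$ (see [6]). If $K$ is the Gauss curvature of the surface, put
$$
\mathcal Sf=2(\sigma_{zz}-\sigma_z^2),\qquad k^2=e^{2\sigma}|K|=\Delta\sigma,\qquad M_f=|\mathcal Sf|+k^2 .
$$
Nehari's criteria hold for $\widetilde f$ with $M_f$ in place of $|\mathcal Sf|$. When $f$ is analytic the two quantities agree. For a Möbius transformation $T$ one has $M_{f\circ T}=(M_f\circ T)|T'|^2$.

In [3] the same authors proved that the valence is finite if $M_f\le C$ or $M_f\le C(1-|z|^2)^{-1}$. They asked, for analytic functions, for the sharp bound in terms of $C$. Their sequel [4] contains the following result.

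**Theorem A.** *If $M_f\le C$ in $\mathbb D$, where $C>\pi^2/2$, then points with the same image under $\widetilde f$ are at least $\pi\sqrt{2/C}$ apart, and the valence of $\widetilde f$ is at most $(1+\sqrt{2C}/\pi)^2$.*

The examples in [4] have valence only about $\sqrt{2C}/\pi$. For the second condition, that paper gives the upper bound $O(C\log C)$ and examples of order $\sqrt C$. Chuaqui and Stowe [5] obtained further estimates for analytic functions under general radial majorants. To our knowledge no sharp constant has been found, either for analytic functions or for lifts.

Let $n(r,F)$ be the largest number of points of $|z|<r$ at which a mapping $F$ takes one value. Let $V(C,r)$ be the supremum of $n(r,f)$ over locally univalent meromorphic functions with $|\mathcal Sf|\le C$ in $\mathbb D$. Let $\widetilde V(C,r)$ be the supremum of $n(r,\widetilde f)$ over harmonic mappings with $M_f\le C$ in $\mathbb D$. Our main result is that for each $r<1$,
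$$
V(C,r)\sim\frac r\pi\sqrt{2C},\qquad \widetilde V(C,r)=r\sqrt{2C}+O(\log C)\qquad\text{as } C\to\infty .
$$
Thus the sharp bound for analytic functions is the *diameter* of the disk divided by the separation in Theorem A. For lifts it is the *circumference* divided by the same separation.

Analytic functions are treated in §2 and lifts in §3. The extremal minimal surfaces are constructed in §4. The last section deals with $r=1$. There we find the order of growth for both conditions of [3], with explicit constants, but we do not obtain the exact constants. Throughout, $A$ denotes an absolute constant, not always the same.

## §2. Valence of analytic functions.

The function $f(z)=e^{\sqrt{2C}z}$ has $|\mathcal Sf|=C$ and $n(r,f)\ge r\sqrt{2C}/\pi$. The first theorem shows that it is asymptotically extremal whenever $r$ is bounded below and $(1-r)\sqrt C\to\infty$.

**Theorem 1.** *Let $f$ be meromorphic and locally univalent in $\mathbb D$, with $|\mathcal Sf|\le C$. If $\varepsilon=\bigl((1-r)\sqrt{C/2}\,\bigr)^{-1/3}\le\frac12$, then*
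$$
n(r,f)\le\frac{\sqrt{2C}}{\pi}\Bigl(r+A\,\varepsilon\log\frac1\varepsilon\Bigr).
$$

*Proof.* We combine an estimate of Liouville–Green type along radii with Jensen's formula. Put $c=C/2$ and $q=\frac12\mathcal Sf$. Let $u$ be a nontrivial solution of $u''+qu=0$ with $n$ zeros in $|z|<r$. Set
$$
\ell=\frac1{\varepsilon\sqrt c}=\varepsilon^2(1-r).
$$
For fixed $\theta$, the function $y(x)=u(xe^{i\theta})$ satisfies $y''=Qy$, where $Q(x)=-e^{2i\theta}q(xe^{i\theta})$. By Cauchy's estimate, $|Q(x)-Q(r)|\le2c\varepsilon^2$ on $[r,r+\ell]$.

Choose $s=s(\theta)$ with $s^2=Q(r)$ and $\operatorname{Re}s\ge0$, and let $\lambda=s+\varepsilon\sqrt c$. Then $|\lambda|\ge\max\{|s|,\varepsilon\sqrt c\}$, so that $|Q-\lambda^2|\le5\varepsilon\sqrt c\,|\lambda|$ on this interval. The functions $y_\pm=y'\pm\lambda y$ satisfy
$$
y_\pm'=\pm\lambda y_\pm+(Q-\lambda^2)y .
$$
Let $Y=|y_+|+|y_-|$. Since $2|\lambda y|\le Y\le2|y'|+2|\lambda y|$, we have $Y'\le(\operatorname{Re}s+6\varepsilon\sqrt c)Y$ almost everywhere. Hence for $r\le x\le r+\ell$,
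$$
\log|y(r+\ell)|-\log|y(x)|\le\ell\operatorname{Re}s+6+\log\Bigl(1+\frac1{\varepsilon|v(x)|}\Bigr),\qquad v=\frac{\sqrt c\,y}{y'} . \tag{1}
$$

Let $I=[r,\,r+\varepsilon\ell/5]$, an interval of length $1/(5\sqrt c)$. The equation $v'=\sqrt c\,(1-Qv^2/c)$ shows that if $|v|<\frac14$ somewhere in $I$, then $|v|<\frac12$ and $\operatorname{Re}v'\ge\frac34\sqrt c$ throughout $I$. So for $\tau\le\frac14$, the subset of $I$ where $|v|<\tau$ has measure at most $A\tau|I|$. The mean over $I$ of the last term in (1) is therefore at most $A+\log(1/\varepsilon)$.

Next, $|\operatorname{Re}\sqrt w|$ is a subharmonic function of $w$. The function $\zeta\mapsto-\zeta^2q(r\zeta)/c$ maps $\overline{\mathbb D}$ into itself and fixes the origin. Littlewood's subordination theorem gives
$$
\frac1{2\pi}\int_0^{2\pi}\operatorname{Re}s\,d\theta\le\frac{\sqrt c}{2\pi}\int_0^{2\pi}\Bigl|\cos\frac\theta2\Bigr|\,d\theta=\frac2\pi\sqrt c .
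$$
By Jensen's formula, for $x\in I$ the mean in $\theta$ of the left side of (1) is at least
$$
n\log\frac{r+\ell}{x}\ge\frac{n\ell(1-\varepsilon/5)}{r+\ell}.
$$
Averaging (1) over $\theta$ and over $x\in I$, we obtain
$$
n\le\frac{r+\ell}{1-\varepsilon/5}\,\sqrt c\,\Bigl(\frac2\pi+A\varepsilon\log\frac1\varepsilon\Bigr).
$$
Since $\ell\le\varepsilon^2$, the theorem follows. ∎

## §3. Valence of harmonic lifts.

Fix a point $X_0\in\mathbb R^3$, and write $X=\widetilde f-X_0$ and $T=\log|X|$. Subscripts $i,j,l$ denote derivatives in the two real coordinates. If $\mathbf n$ is the unit normal, the Gauss formula reads
$$
X_{ij}=\sigma_iX_j+\sigma_jX_i-\delta_{ij}\sum_l\sigma_lX_l+e^\sigma H_{ij}\,\mathbf n ,
$$
where $H$ is a symmetric matrix with eigenvalues $\pm k$. Put $\nu=e^\sigma(X\cdot\mathbf n)/|X|^2$, so that $e^{2\sigma}/|X|^2=|\nabla T|^2+\nu^2$. Differentiation gives
$$
T_{ij}+2T_iT_j-\sigma_iT_j-\sigma_jT_i-\bigl(|\nabla T|^2-\nabla\sigma\cdot\nabla T\bigr)\delta_{ij}=\nu^2\delta_{ij}+\nu H_{ij}. \tag2
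$$
In particular $\Delta T=2\nu^2\ge0$. Suppose that $X$ has $n$ zeros in $|z|<r$ and none on $|z|=r$. Each zero is a logarithmic pole of $T$, and Green's formula gives
$$
2\pi n\le\int_0^{2\pi}r\,T_r(re^{i\theta})\,d\theta . \tag3
$$

This leads to a known density estimate, taken from Ekholm, White, and Wienholtz [7]. We include the short argument.

**Theorem B.** *The number $2\pi\,n(r,\widetilde f)$ does not exceed the total curvature $\int\kappa\,ds$ of the image of the circle $|z|=r$.*

*Proof.* By continuity in $r$, we may assume that $X\neq0$ on the circle. Let $\phi\in[0,\pi]$ be the angle between $X$ and the tangent to the image curve. It is a Lipschitz function of arclength. Since $X_r$ is orthogonal to the tangent, $rT_r\,d\theta\le|X|^{-1}\sin\phi\,ds$. Differentiation of $\cos\phi$ shows that $|X|^{-1}\sin\phi\le\kappa-d\phi/ds$ almost everywhere. Now integrate and apply (3). ∎

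The image of the circle has geodesic curvature $e^{-\sigma}(1/r+\sigma_r)$, and its normal curvature is at most $e^{-\sigma}k$ in modulus. Therefore
$$
n(r,\widetilde f)\le\max_{|z|=r}\sqrt{(1+r\sigma_r)^2+r^2k^2}. \tag{4}
$$

To make sharp use of (4) we must bound $\nabla\sigma$ and $k$ jointly. For analytic functions, Pommerenke [9] estimated $f''/f'$ in terms of the Schwarzian norm. The next lemma is a counterpart for minimal surfaces. It depends on the curvature term having exactly the weight it is given in $M_f$.

**Lemma 1.** *If $(1-|z|^2)^2M_f(z)\le C$ in $\mathbb D$, then*
$$
4\,\bigl|(1-|z|^2)\sigma_z-\overline z\,\bigr|^2+(1-|z|^2)^2k^2\le2C+8,\qquad z\in\mathbb D . \tag5
$$

*Proof.* Let $\Psi=(\alpha,\beta)$, regarded as a mapping into $\mathbb C^2$ with its Hermitian product. Then $e^\sigma=|\Psi|^2$, and
$$
\sigma_z=\frac{\langle\Psi',\Psi\rangle}{|\Psi|^2},\qquad
\frac{k^2}4=\frac{|\Psi'|^2}{|\Psi|^2}-|\sigma_z|^2,\qquad
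\frac{\mathcal Sf}2=\frac{\langle\Psi'',\Psi\rangle}{|\Psi|^2}-2\sigma_z^2 . \tag6
$$
The left side of (5) is $4|\Phi|^2/|\Psi|^2$, where
$$
\Phi=(1-|z|^2)\Psi'-\overline z\,\Psi .
$$
If $f$ is composed with an automorphism $\varphi$ of the disk, $\Psi$ becomes $(\Psi\circ\varphi)\sqrt{\varphi'}$, and the quotient $|\Phi|/|\Psi|$ is simply composed with $\varphi$. The hypothesis is also invariant.

Replacing $f(z)$ by $f(\rho z)$ and later letting $\rho\to1$, we may assume that $\Psi$ is analytic and nonvanishing in $\overline{\mathbb D}$. Then $|\Phi|/|\Psi|=1$ on the unit circle. Let $G$ be the maximum of this quotient. If $G\le1$ there is nothing to prove. Otherwise we may assume that it is attained at the origin and that $|\Psi(0)|=1$.

From now on $\Psi$ and its derivatives are evaluated at $0$. Write $w=\sigma_z(0)$ and $j=k(0)/2$, so that $G^2=|\Psi'|^2=|w|^2+j^2$. We have
$$
\Phi(z)=\Psi'+z\Psi''-\overline z\,\Psi+\tfrac12z^2\Psi'''-2|z|^2\Psi'+O(|z|^3).
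$$
The function $|\Phi(z)|^2-G^2|\Psi(z)|^2$ has a maximum at $0$. Its gradient vanishes there and its Laplacian is nonpositive, which means that
$$
\langle\Psi'',\Psi'\rangle=(G^2+1)w,\qquad|\Psi''|^2\le G^4+4G^2-1 .
$$
Put $\tau=1+G^{-2}$, so that $1<\tau<2$. Then $\Psi''=\tau w\Psi'+Z$, where $Z\perp\Psi'$ and
$$
|Z|^2\le G^4+4G^2-1-\tau^2G^2(G^2-j^2)\le G^2(\tau^2j^2+2).
$$
The component of $\Psi$ orthogonal to $\Psi'$ has length $j/G$. Hence
$$
|\langle Z,\Psi\rangle|\le j\sqrt{\tau^2j^2+2}\le\tau j^2+1 .
$$
By (6), $\frac12\mathcal Sf(0)=(\tau-2)w^2+\langle Z,\Psi\rangle$. It follows that
$$
\frac C2\ge\frac{|\mathcal Sf(0)|}2+2j^2\ge(2-\tau)(|w|^2+j^2)-1=G^2-2 .
$$
Thus $4G^2\le2C+8$, which is (5). ∎

**Theorem 2.** *Let $f$ be a harmonic mapping of $\mathbb D$, and let $0<r<1$.*

*(a) If $0<d\le1-r$ and $M_f\le C$ at all points within distance $d$ of the circle $|z|=r$, then*
$$
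n(r,\widetilde f)\le1+r\sqrt{2C+8/d^2}.
$$

*(b) If $(1-|z|^2)^2M_f(z)\le C$ in $\mathbb D$, then*
$$
n(r,\widetilde f)\le\frac{1+r^2+r\sqrt{2C+8}}{1-r^2}.
$$

*Proof.* For (a), take $|z_0|=r$ and apply Lemma 1 at the origin to $f(z_0+d\,z)$. This gives $|\nabla\sigma|^2+k^2\le2C+8/d^2$ at $z_0$. The result follows from (4) and the triangle inequality. For (b), write
$$
1+r\sigma_r=\frac{1+r^2+2\operatorname{Re}\bigl\{z\bigl((1-r^2)\sigma_z-\overline z\bigr)\bigr\}}{1-r^2}
$$
and use (4) and (5) in the same way. ∎

Both estimates are asymptotically sharp, as the main theorem shows.

**Theorem 3.** *(a) For $C\ge2$ and $0<r<1$,*
$$
r\sqrt{2C}-A\log C\le\widetilde V(C,r)\le1+r\sqrt{2C+8(1-r)^{-2}} .
$$
*The lower bound holds also for $r=1$.*

*(b) Let $p$ be positive and continuous on $[0,1)$, with $x^2p(x)$ nondecreasing, and fix $r\in(0,1)$. As $C\to\infty$, the supremum of $n(r,\widetilde f)$ over all harmonic mappings with $M_f(z)\le Cp(|z|)$ in $\mathbb D$ is asymptotic to $r\sqrt{2Cp(r)}$.*

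Part (b) applies to each of the Nehari functions displayed in [3]. For $M_f\le2(1+\delta^2)(1-|z|^2)^{-2}$ it gives $2r\delta/(1-r^2)$. This is the hyperbolic length of the circle, in the normalization of [3], divided by the separation $\pi/\delta$ established there.

The upper bounds in Theorem 3 come from Theorem 2(a), with $d=1-r$ in the first case and $d$ arbitrarily small in the second. The lower bounds are proved in the next section.

## §4. An example.

The function $z^{2m+1}$ has the desired ratio of valence to Schwarzian near the unit circle, but it has a branch point. Passing to an Enneper surface of higher order removes the branch point, but separates the sheets in height. We perturb the surface so that all but one of the sheets meet again.

**Proposition.** *For each large integer $m$ there is a harmonic mapping $f$ of the plane whose lift takes one value at $2m$ points of the disk $|z|<1+1/m$, and for which*
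$$
M_f(z)\le\frac{2m^2+Am\log m}{\max\{1,|z|^2\}},\qquad z\in\mathbb C . \tag7
$$
*Moreover, $M_f(z)\le A(1-|z|)^{-2}$ when $|z|^m\le m^{-25}$.*

*Proof.* Let $N=2m+1$, $\omega=e^{2\pi i/N}$, and $\varepsilon=m^{-20}$. Given $x=(x_1,\dots,x_{2m})$ in the cube $[-\varepsilon,\varepsilon]^{2m}$, set $x_0=-\sum x_j$. Finite Fourier inversion produces a polynomial $P_x(z)=\sum_{l=m+1}^{2m}c_lz^l$, linear in $x$, with $|c_l|\le4\varepsilon$ and $\operatorname{Im}P_x(\omega^j)=x_j$. Define
$$
\Phi_x(z)=i\sum_{l=m+1}^{2m}z^l+P_x(z),\qquad B(z)=z^{-m}\Phi_x'(z).
$$
Then $B$ is a polynomial of degree $m-1$ with coefficients $O(m)$, and $B(0)\ne0$. Also
$$
\operatorname{Im}\Phi_x(\omega^j)=-\tfrac12+x_j,\qquad1\le j\le2m .
$$
Take $\alpha=z^m$ and $\beta=\varepsilon B$. The resulting mapping is $f=z^N/N+\overline g$, where $g=\varepsilon^2\int_0^zB^2$. The third coordinate of its lift is $2\varepsilon\operatorname{Im}\Phi_x$.

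*The multiple point.* In the disk $|z|\le1+1/m$, both $g$ and $g'$ are $O(m^{-36})$, and $\Phi_x'=O(m^2)$. The mapping
$$
z\mapsto\omega^j\bigl(1-N\overline{g(z)}\bigr)^{1/N}
$$
is therefore a contraction of the disk $|z-\omega^j|\le m^{-30}$ into itself. Its fixed point $z_j$ depends continuously on $x$ and satisfies $f(z_j)=1/N$. Furthermore,
$$
\operatorname{Im}\Phi_x(z_j)=-\tfrac12+x_j+e_j(x),\qquad e_j(x)=O(m^{-28}).
$$
Thus $x\mapsto-e(x)$ maps the cube continuously into itself. By Brouwer's theorem it has a fixed point. For this choice of $x$, the lift takes the value $(1/N,0,-\varepsilon)$ at the distinct points $z_1,\dots,z_{2m}$.

*The outer region.* Write $\rho=|z|$, and suppose that $\rho^m\ge m^{-10}$. Then $\gamma=\beta/\alpha$ satisfies
$$
\gamma=O(m^{-8}),\qquad z\gamma'=O(m^{-7}),\qquad z^2\gamma''=O(m^{-6}).
$$
Since $\sigma=2m\log\rho+\log(1+|\gamma|^2)$, we find that
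$$
\rho^2M_f=2m(m+1)+O(1). \tag8
$$

*The inner region.* Suppose that $\rho^m\le m^{-10}$, so that $1-\rho\ge9(\log m)/m$. Let
$$
b(z)=\sum_{l=0}^\infty(m+1+l)z^l=\frac{m+1-mz}{(1-z)^2}.
$$
The difference $B-ib$ consists of $z^{-m}P_x'$ and the tail $-iz^m(2m+1-2mz)(1-z)^{-2}$. In this region it is $O(1)$, together with its first two derivatives. Because $|m+1-mz|\ge m|1-z|$, it follows that
$$
|B|\ge\frac m4,\qquad\frac{B'}B=O\Bigl(\frac1{1-\rho}\Bigr),\qquad\frac{B''}B=O\Bigl(\frac1{(1-\rho)^2}\Bigr).
$$
With $s=|\alpha|^2e^{-\sigma}\in[0,1]$, the formulas (6) become
$$
\sigma_z=s\frac mz+(1-s)\frac{B'}B,\qquad k^2=4s(1-s)\Bigl|\frac mz-\frac{B'}B\Bigr|^2,
$$
$$
\frac{\mathcal Sf}2=s\frac{m(m-1)}{z^2}+(1-s)\frac{B''}B-2\sigma_z^2 .
$$

If $\rho^m\le m^{-25}$, then $sm^2/\rho^2\le16\rho^{2m-2}\varepsilon^{-2}=O(1)$. Hence $M_f=O((1-\rho)^{-2})$. This proves the last assertion of the proposition. It also proves (7) in this range, since $(1-\rho)^{-2}=O(m^2/\log^2m)$.

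If $m^{-25}\le\rho^m\le m^{-10}$, the same formulas give
$$
\frac{\rho^2M_f}2\le m^2\Bigl\{s|1-2s|+2s(1-s)+O\Bigl(\frac{1-s}{\log m}\Bigr)\Bigr\}+m .
$$
The sum $s|1-2s|+2s(1-s)$ equals $s$ for $s\ge\frac12$ and is at most $\frac9{16}$ for $s\le\frac12$. In either case it is at most $1-\frac7{16}(1-s)$. Therefore $\rho^2M_f\le2m(m+1)$ when $m$ is large.

Finally, $\rho^{-2}\le1+A(\log m)/m$ whenever $\rho^m\ge m^{-25}$. Together with (8), this completes the proof of (7). ∎

*Proof of the lower bounds in Theorem 3.* The mapping $F(z)=f((1+1/m)z/r)$ has $n(r,\widetilde F)\ge2m$ and
$$
M_F(z)\le\frac{2m^2+Am\log m}{\max\{r^2,|z|^2\}} . \tag9
$$
For (a), take the largest $m$ for which the numerator is at most $Cr^2$. Then $2m\ge r\sqrt{2C}-A\log C$. If $Cr^2$ is too small for the proposition to apply, the assertion is trivial after enlarging $A$.

For (b), fix $\eta\in(0,1)$ and take the largest $m$ with $2m^2\le(1-\eta)Cr^2p(r)$. Choose $r_1<r$ so that $p\ge(1-\eta/2)p(r)$ on $[r_1,r]$. For large $C$, the inequality (9) and the monotonicity of $x^2p(x)$ give $M_F(z)\le Cp(|z|)$ when $|z|\ge r_1$. In the disk $|z|\le r_1$ the quantity $M_F$ stays bounded as $m\to\infty$, so the inequality holds there too. Since $\eta$ is arbitrary, (b) follows. ∎

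## §5. Valence up to the boundary.

Theorems 1 and 2 need some room outside the circle $|z|=r$. To reach $r=1$ we use the differential equation along the circle itself. Counting zeros by the total variation of an argument is an idea of Voorhoeve [11]. The next lemma supplies the estimate needed here.

**Lemma 2.** *Let $a(\theta)$ and $b(\theta)$ be real $C^1$ functions of period $2\pi$, let $\mu>0$, and put*
$$
R=(R_1,R_2)=(b'-a^2+b^2,\ a'+2ab).
$$

*(i) If $|R|\le\mu$, the mean value of $|a|$ is at most $\frac54\sqrt\mu$.*

*(ii) Suppose that $|R-(\nu^2-k^2/4,\,0)|\le|\nu|k+s/2$ for real functions $\nu$, $k\ge0$, and $s\ge0$ with $s+k^2\le2\mu$. Then the mean value of $|a|$ is at most $\sqrt{2\mu}$.*

*Proof.* For a constant $\lambda>0$, let
$$
E=|a|+\lambda,\qquad D=\sqrt{E^2+b^2},\qquad x=E/D,\qquad\psi=\arctan(b/E).
$$
The function $\psi$ is Lipschitz and periodic. A calculation gives, almost everywhere,
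$$
|a|-\psi'=\lambda-\frac{E\lambda^2+ER_1\mp bR_2}{D^2},
$$
where the sign depends on that of $a$.

In case (i) the right side is at most $\lambda+(\mu x-\lambda^2x^2)/E$. For $\lambda^2=\mu$ this does not exceed $\frac54\sqrt\mu$.

In case (ii),
$$
ER_1\mp bR_2\ge E\nu^2-D|\nu|k-\frac{Ek^2}4-\frac{Ds}2\ge-\frac{D^2k^2}{4E}-\frac{Ek^2}4-\frac{Ds}2 .
$$
Hence
$$
|a|-\psi'\le\lambda+\frac1E\Bigl\{\frac{k^2}4(1+x^2)+\frac s2x-\lambda^2x^2\Bigr\}\le\lambda+\frac1E\Bigl\{\frac\mu2(1+x^2)-\lambda^2x^2\Bigr\}.
$$
For $\lambda^2=\mu/2$ this does not exceed $\sqrt{2\mu}$. Integration over a period proves both statements. ∎

Let $j_\nu$ denote the first positive zero of the Bessel function $J_\nu$, so that $j_0=2.4048\ldots$

**Theorem 4.** *For $C\ge2$,*
$$
\Bigl\lfloor\frac{\sqrt{2C}}{j_0}\Bigr\rfloor\le V(C,1)\le\frac12+\frac58\sqrt{2C+1},
$$
$$
\sqrt{2C}-A\log C\le\widetilde V(C,1)\le\frac43\sqrt{2C+1}.
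$$

Since $j_0<\pi$, the constant $1/\pi$ of Theorem 1 does not persist at $r=1$ for meromorphic functions. In particular, the example $\tan(\sqrt{C/2}\,z)$ of [4] is not extremal when $C$ is large.

*Proof.* Let $u''+qu=0$ with $|q|\le C/2$. On a circle $|z|=r$ free of zeros, write $zu'/u-\frac12=a-ib$. The Riccati equation for $zu'/u$ shows that
$$
|R|=\bigl|\tfrac14-z^2q\bigr|\le\tfrac14(2C+1).
$$
The number of zeros inside the circle is $\frac12$ plus the mean value of $a$. Lemma 2(i) now gives the upper bound for $V$.

For the lower bound, let $N=\lfloor\sqrt{2C}/j_0\rfloor$, which we may assume is at least 2. The equation $u''+\frac12Cz^{N-2}u=0$ has the solution
$$
u(z)=z^{1/2}J_{-1/N}\bigl(\sqrt{2C}\,z^{N/2}/N\bigr),
$$
an entire function of $z^N$. Because $j_{-1/N}<j_0$ ([12], §15.6), it has at least $N$ zeros in $\mathbb D$. Its quotient by an independent solution is the required function.

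The lower bound for $\widetilde V$ is part of Theorem 3. For the upper bound, introduce the matrix
$$
\mathcal H[L]_{ij}=L_{ij}+2L_iL_j-|\nabla L|^2\delta_{ij},
$$
and let $L^0=-\sigma/2$ and $L=T-\sigma/2$. The definition of $\mathcal Sf$ and the identity (2) say that
$$
\mathcal H[L^0]=-\tfrac14k^2I-\tfrac12\Sigma,\qquad\mathcal H[L]=\mathcal H[L^0]+\nu^2I+\nu H, \tag{10}
$$
where $\Sigma$ is symmetric with eigenvalues $\pm|\mathcal Sf|$.

Apply (10) to the mapping $f(e^{t+i\theta})$. Its Schwarzian is $z^2\mathcal Sf-\frac12$, and its curvature term is $|z|^2k^2$. On the line $t=\log r$, set
$$
2\mu=\tfrac12+r^2\max_{|z|=r}M_f .
$$
For $(a,b)=(L_t,L_\theta)$, the vector $R$ is $(\mathcal H[L]_{22},\mathcal H[L]_{12})$, and similarly for $L^0$. By (10), Lemma 2(i) applies to $L^0$ and Lemma 2(ii) applies to $L$. Since $T=L-L^0$ and $\frac54+\sqrt2<\frac83$, the inequality (3) yields
$$
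n(r,\widetilde f)\le\frac43\Bigl(1+2r^2\max_{|z|=r}M_f\Bigr)^{1/2}. \tag{11}
$$
Circles that pass through a zero of $X$ are included by continuity. Now let $r\to1$. ∎

The estimate (11) involves $M_f$ on a single circle, and so it also gives the order of growth for the second condition in [3]. For analytic functions, finite valence under the hypothesis below goes back to Schwarz [10]. Quantitative bounds for that case appear in [5].

**Theorem 5.** *If $(1-|z|^2)^2M_f(z)\le2$ for $r\le|z|<1$, then $\widetilde f$ has valence at most $14/(1-r^2)$. For $C\ge4$, the greatest valence permitted by $M_f(z)\le C(1-|z|^2)^{-1}$ lies between $C/8$ and $7C$, both for lifts and for analytic functions.*

*Proof.* As in the arguments of Nehari and of [2], $\widetilde f$ is injective on each hyperbolic geodesic segment in the annulus. To see this, move the segment to the real axis and suppose that $x_1<x_2$ are consecutive zeros of $X$ on it. Between them, (10) shows that $v=e^L$ satisfies
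$$
\frac{v''}v\ge\mathcal H[L]_{11}\ge\nu^2-|\nu|k-\frac{k^2}4-\frac{|\mathcal Sf|}2\ge-\frac{M_f}2\ge-\frac1{(1-x^2)^2}.
$$
With $y=\sqrt{1-x^2}$, the expression $v'y-vy'$ is then nondecreasing. This is impossible, because it is positive near $x_1$ and negative near $x_2$.

Write $r=\tanh(\rho/2)$ and $r'=\tanh(\rho'/2)$, where $\cosh\rho'=\frac32\cosh\rho$. By (11), a value is taken at most $\frac43\cosh\rho'=2\cosh\rho$ times in $|z|<r'$.

A geodesic tangent to $|z|=r$ bounds a closed hyperbolic half-plane in the annulus, and $\widetilde f$ is injective there. This half-plane contains a sector of $r'\le|z|<1$ of opening $2\vartheta$, where $\cos\vartheta=\tanh\rho/\tanh\rho'$. Thus
$$
\sin^2\vartheta\ge\frac1{\cosh^2\rho}-\frac1{\cosh^2\rho'}=\frac5{9\cosh^2\rho},
$$
and at most $1+4.3\cosh\rho$ such half-planes cover $r'\le|z|<1$. The valence is therefore at most $7(1+\cosh\rho)=14/(1-r^2)$. The choice $1-r^2=2/C$ gives the bound $7C$.

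For the lower bound, let $N=\lfloor C/4\rfloor+1$ and $f(z)=\int_0^z(1-\zeta^N)^{-2}\,d\zeta$. Since $1-x^N\ge\frac N2x^{N-2}(1-x^2)$ on $[0,1)$,
$$
|\mathcal Sf(z)|=\frac{2N(N-1)|z|^{N-2}}{|1-z^N|}\le\frac{4(N-1)}{1-|z|^2}\le\frac C{1-|z|^2}.
$$
If $\omega^N=1$, then as $t\to0^+$,
$$
t\,f(\omega(1-tw))\to\frac{\omega}{N^2w}
$$
locally uniformly in $\operatorname{Re}w>0$. Choose $\chi$ so that $\operatorname{Re}(\omega e^{-i\chi})>0$ for at least $N/2$ of the roots $\omega$. By Hurwitz's theorem, for small $t$ the value $e^{i\chi}/t$ is taken in $\mathbb D$ near each of these roots. The valence is thus at least $N/2>C/8$. ∎

The exact constants at $r=1$ remain open. We expect that the lower bounds in Theorem 4 give the true asymptotic behavior, so that $V(C,1)\sim\sqrt{2C}/j_0$ and $\widetilde V(C,1)\sim\sqrt{2C}$, but we have not proved either statement.
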